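\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{teo}{Theorem}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{conj}[teo]{Conjecture}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{notation}[teo]{Notation}
\newtheorem{say}[teo]{}

\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\reg}{reg}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}

\begin{document}

\title{On smooth lattice polytopes with few facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conjectures of Oda and B{\o}gvad predict that every smooth lattice polytope is normal and has a toric ideal generated by quadrics. We prove that both can fail only in a range of degrees that depends on neither the dimension nor the volume. For every $\rho$ there is an integer $\kappa$ such that every smooth $n$-dimensional lattice polytope with at most $n+\rho$ facets is $k$-normal for all $k\geq\kappa$, and its toric ideal has a Gr\"obner basis in degrees at most $\kappa$. No assumption is made on the lengths of the edges. The proof combines toric Mori Theory with the combinatorics of zero-sum sequences.
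\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $P\subset\R^n$ be an $n$-dimensional lattice polytope. One says that $P$ is \emph{$k$-normal} if each lattice point of $kP$ is a sum of $k$ lattice points of $P$, and that $P$ is \emph{normal} if this holds for all $k\geq1$. The \emph{toric ideal} $I_P$ lives in the polynomial ring with one variable $x_p$ for each lattice point $p\in P$. It is spanned by the binomials
$$
x_{p_1}\cdots x_{p_k}-x_{q_1}\cdots x_{q_k},\qquad p_1+\cdots+p_k=q_1+\cdots+q_k .
$$
Let $(X,L)$ be the polarized toric variety defined by $P$. We call $P$ \emph{smooth} when $X$ is smooth. In that case $|L|$ embeds $X$, with homogeneous ideal $I_P$, and $P$ has $n+\rho(X)$ facets, where $\rho(X)$ is the Picard number. The two basic problems about smooth polytopes are the following (see \cite{oda}, \cite{sturmfels} and \cite{bruns}).

\begin{conj}[Oda, B{\o}gvad]\label{conj}
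Every smooth lattice polytope $P$ is normal, and $I_P$ is generated by quadrics.
\end{conj}

The conjecture holds when $\rho(X)=2$, by Ewald and Schmeinck \cite{ES}. Normality is known when $\rho(X)=3$ \cite{robins}, and it is treated for $n=3$ in the recent preprint \cite{dim3}.

Some information is carried by the \emph{codegree} of $P$, which is the least $c\geq 1$ such that $cP$ has an interior lattice point, and by the \emph{degree} $d=n+1-\codeg(P)$. For instance, if $P$ is normal, then $I_P$ is generated in degrees at most $d+1$. Smooth polytopes with $\codeg(P)\geq\frac{n+3}{2}$ were classified in \cite{DDRP} and \cite{DN}. Using Mori Theory, Araujo and Mons\^ores \cite{AM} reached the bound $\frac{n+1}{2}$ in the $\mathbb Q$-normal case. Outside such classifications, the standard general result is about dilations of $P$.

\begin{teo}[{\cite{EW} and \cite{BGT}}]\label{known}
Let $P$ be an $n$-dimensional lattice polytope and $c$ a positive integer. If $c\geq n-1$, then $cP$ is normal. If $c\geq n$, then $I_{cP}$ is generated by quadrics.
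\end{teo}

Hering, Schenck and Smith \cite{HSS} gave versions of Theorem~\ref{known} in terms of the degree. These statements do not use smoothness, and they say nothing about the $k$-normality or the equations of $P$ itself. For the latter one can appeal to Mumford's regularity bound for smooth varieties \cite{BM}, which grows with both the dimension and the volume of $P$.

We show that, for smooth polytopes, the Picard number alone controls both problems.

\begin{teo}\label{mainthm}
For every positive integer $\rho$ there is a positive integer $\kappa=\kappa(\rho)$ with the following properties. Let $X$ be a smooth projective toric variety, of any dimension, with $\rho(X)\leq\rho$.
\begin{enumerate}
\item[{\rm (i)}] If $L_1,\dots,L_k$ are nef divisors on $X$, and at least $\kappa$ of them are ample, then the multiplication map
$$
H^0(X,L_1)\otimes\cdots\otimes H^0(X,L_k)\longrightarrow H^0(X,L_1+\cdots+L_k)
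$$
is surjective.
\item[{\rm (ii)}] If $P$ is the polytope of an ample divisor on $X$, then $P$ is $k$-normal for every $k\geq\kappa$, and $I_P$ has a Gr\"obner basis consisting of binomials of degree at most $\kappa$.
\end{enumerate}
\end{teo}

Smoothness is needed for both assertions in (ii). There are very ample $3$-polytopes with eight vertices that fail to be $k$-normal for arbitrarily large $k$ \cite{BDGM}. The simplex $\Conv(e_1,\dots,e_n,-e_1-\cdots-e_n)$ has Picard number one, and its toric ideal is generated by a binomial of degree $n+1$.

Oda's conjecture implies that the degree of a smooth polytope computes the Castelnuovo--Mumford regularity $\reg(X)$ of the ideal sheaf of $X$. We obtain this unconditionally once the degree is large.

\begin{cor}\label{cor:reg}
Let $P$ be a smooth lattice polytope of degree $d\geq1$, and let $X$ be the associated embedded toric variety. Suppose that $\rho(X)\leq\rho$. Then
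$$
d+1\ \leq\ \reg(X)\ \leq\ \max\{d,\kappa(\rho)\}+1 .
$$
In particular, the Eisenbud--Goto inequality $\reg(X)\leq\deg(X)-\codim(X)+1$ holds whenever $\deg(X)-\codim(X)\geq\kappa(\rho)$.
\end{cor}

A smooth polytope is \emph{Gorenstein} if $-K_X\sim\codeg(P)L$. For such polytopes, Theorem~\ref{mainthm} applies uniformly as soon as the codegree is a fixed positive fraction of the dimension.

\begin{cor}\label{cor:gor}
For every $\varepsilon>0$ there are integers $n_0$ and $\kappa$ such that the following holds for every smooth Gorenstein polytope $P$ of dimension $n\geq n_0$ with $\codeg(P)\geq\varepsilon n$. The ideal $I_P$ is generated in degrees at most $\kappa$, and the toric boundary of $X$ is a sum of $\codeg(P)$ reduced invariant members of $|L|$. In other words, the decomposition $-K_X\sim L+\cdots+L$ comes from a nef partition.
\end{cor}

Our proof starts from a fact of Mori Theory: the Mori cone of $X$ is generated by boundedly many classes, and an invariant prime divisor has degree at most $1$ on each of them. These degrees have no lower bound, even for Hirzebruch surfaces, and this is the main difficulty. We get around it by observing that subtracting a very negative prime divisor from a class makes that class very positive on the curve in question, so that the exact degree no longer matters. In Section~\ref{sec:split} this allows us to split off one factor, provided the remaining factors are positive enough. To deal with the last factors, where this proviso fails, we show in Section~\ref{sec:main} how to move all of them at once deep into a single face of the nef cone. The Gr\"obner basis is constructed in Section~\ref{sec:eq}.

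\begin{rem}
Theorem~\ref{mainthm} does not settle Conjecture~\ref{conj}: the degrees up to $\kappa(\rho)$ remain open. The constants in Section~\ref{sec:split} are computable, but Section~\ref{sec:main} argues by contradiction, and we obtain no explicit value for $\kappa(\rho)$.
\end{rem}

\noindent{\bf Notation and conventions.}
We work over $\mathbb C$ and refer to \cite{CLS} for toric geometry. We write $\N=\{0,1,2,\dots\}$. From now on all divisors are torus invariant, and they are integral unless called $\R$-divisors. The class of an $\R$-divisor $Z$ in $\Pic(X)\otimes\R$ is $[Z]$, and $Y\leq Z$ means that $Z-Y$ is effective. We view an effective divisor $Z=\sum z_iD_i$ as a collection of $|Z|=\sum z_i$ prime divisors, listed with multiplicity, which we call the \emph{members} of $Z$.

\section{Preliminaries}

\subsection{Polytopes of effective divisors}

Let $X=X_\Sigma$ be a smooth projective toric variety. Denote by $\eta_1,\dots,\eta_N$ the primitive generators of the rays of $\Sigma$, and by $D_1,\dots,D_N$ the corresponding prime divisors. For $A\in\Pic(X)\otimes\R$, let $P_A$ be the set of effective $\R$-divisors of class $A$. When $A$ is integral, this is the usual polytope of $A$, and the divisors in it index the monomial basis of $H^0(X,A)$. So the map in Theorem~\ref{mainthm}(i) is surjective if and only if every effective divisor of class $L_1+\cdots+L_k$ is a sum of effective divisors of classes $L_1,\dots,L_k$.

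For each maximal cone $\sigma\in\Sigma$, the classes $[D_i]$ with $\eta_i\notin\sigma$ form a basis of $\Pic(X)$. Let $v_\sigma(A)$ be the unique $\R$-divisor of class $A$ supported on these $D_i$. It depends linearly on $A$, and it is integral if $A$ is. If $A$ is nef, then
\begin{equation}\label{eq:vertices}
P_A=\Conv\big\{v_\sigma(A)\ \big|\ \sigma\text{ a maximal cone of }\Sigma\big\};
\end{equation}
see \cite[Section 6.1]{CLS}.

\begin{lemma}\label{lem:support}
Let $Z$ be an effective $\R$-divisor and $A$ a nef real class. Suppose that $[Z]-\epsilon A$ is nef for some $\epsilon>0$. Then there is $Y\in P_A$ with $\Supp Y\subset\Supp Z$. If $A$ is integral, then $Y$ can be taken integral.
\end{lemma}

\begin{proof}
The class $[Z]$ is nef. By \eqref{eq:vertices}, there is a cone $\sigma$ with $\Supp v_\sigma([Z])\subset\Supp Z$. In the equality $v_\sigma([Z])=\epsilon\, v_\sigma(A)+v_\sigma([Z]-\epsilon A)$ both summands are effective. Take $Y=v_\sigma(A)$.
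\end{proof}

\subsection{Generators of the Mori cone}

A \emph{primitive collection} is a set $I\subset\{1,\dots,N\}$ that is minimal with the property that the $\eta_i$, $i\in I$, do not lie in a common cone of $\Sigma$. Expanding their sum in the smallest cone that contains it gives a relation
$$
\sum_{i\in I}\eta_i-\sum_l c_l\eta_l=0,\qquad c_l\in\Z_{>0}.
$$
This defines a nonzero class $C_I\in N_1(X)$, for which $D_i\cdot C_I$ is the coefficient of $\eta_i$ in the relation. Batyrev proved that the classes $C_I$ generate the Mori cone (\cite[Theorem 2.15]{batyrev}; see also \cite[Section 6.4]{CLS}).

The number of primitive collections is bounded in terms of the Picard number. This was conjectured by Batyrev and proved by Choi and Park \cite{CP}. We include the short argument.

\begin{lemma}\label{lem:count}
The fan of $X$ has at most $2^{2^{\rho(X)}}$ primitive collections.
\end{lemma}

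\begin{proof}
Call $i$ and $i'$ equivalent if $[D_i]-[D_{i'}]\in2\Pic(X)$. It suffices to show that each primitive collection $I$ is a union of equivalence classes. Suppose that $i\in I$ is equivalent to $i'\notin I$. No basis of $\Pic(X)$ involves both $[D_i]$ and $[D_{i'}]$, so every maximal cone contains $\eta_i$ or $\eta_{i'}$.

Take a maximal cone containing the rays indexed by $I\setminus\{i\}$. It misses $\eta_i$, so it contains $\eta_{i'}$. Cross the wall opposite to $\eta_{i'}$. The new maximal cone still contains the rays indexed by $I\setminus\{i\}$. It misses $\eta_{i'}$, so it contains $\eta_i$. This contradicts the definition of $I$.
\end{proof}

\begin{notation}
For the rest of the paper we fix $\rho$, set $m=2^{2^\rho}$, and consider only smooth projective toric varieties with $\rho(X)\leq\rho$. \emph{All constants may depend on $m$, but not on $X$.} We list the classes $C_I$ as $C_1,\dots,C_m$, with repetitions if necessary. A class $A$ is nef if and only if $A\cdot C_j\geq0$ for all $j$, and ample if and only if all these inequalities are strict. Moreover,
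\begin{equation}\label{eq:one}
D_i\cdot C_j\leq1\qquad\text{for all $i$ and $j$.}
\end{equation}

For $J\subset\{1,\dots,m\}$ we write $A\cdot C_J=(A\cdot C_j)_{j\in J}$, and we call $A$ \emph{$J$-trivial} if this vector is zero. Given an integer $H\geq1$, an effective divisor is \emph{$(J,H)$-bounded} if each of its members $D$ satisfies $D\cdot C_j\geq-H$ for all $j\in J$.
\end{notation}

\subsection{Zero-sum sequences}

The next lemma is a standard device from integer programming with few constraints and small coefficients; compare \cite{EiW}.

\begin{lemma}\label{lem:blocks}
For every $H\geq1$ there is a positive integer $b(H)$ with the following property. Let $Z$ be an effective $(J,H)$-bounded divisor with $|Z\cdot C_j|\leq H$ for all $j\in J$. Then $Z=Z_0+Z_1+\cdots+Z_t$, where each $Z_i$ is effective with $|Z_i|\leq b(H)$, and $Z_1,\dots,Z_t$ are $J$-trivial.
\end{lemma}

\begin{proof}
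By Gordan's lemma, the finite multisets of vectors in $\Z^J\cap[-H,H]^J$ with sum zero form a finitely generated monoid. Let $b(H)$ bound the sizes of its generators, for all $J$. The vectors $D\cdot C_J$, as $D$ runs over the members of $Z$, together with the extra vector $-Z\cdot C_J$, form an element of this monoid. Write it as a sum of generators, and let $Z_0$ come from the one containing the extra vector.
\end{proof}

\section{Nef Classes and Splittings of Divisors}\label{sec:split}

In this section we give a criterion for an effective divisor to contain a divisor of a prescribed nef class. The first task is to sort prime divisors into boundedly many kinds.

\begin{de}
Let $K$ be a positive integer. The \emph{$K$-type} of a prime divisor $D$ is the vector
$$
\big(\max\{D\cdot C_j,-K\}\big)_{1\leq j\leq m}\ \in\ \{-K,\dots,1\}^m.
$$
Two effective divisors are \emph{$K$-similar} if they have the same number of members of each $K$-type.
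\end{de}

\begin{lemma}\label{lem:key}
For every $H\geq1$ there is an integer $K=K(H)>H$ with the following property. Let $Y\neq0$ be an effective, nef, $(J,H)$-bounded divisor with $Y\cdot C_j\leq H$ for all $j\in J$. Then there is an effective divisor $S\leq Y$ with $1\leq|S|\leq K$ such that $[Y]-[S']$ is nef and $J$-trivial for every $S'$ that is $K$-similar to $S$.
\end{lemma}

\begin{proof}
Set $H_0=H$, $H_{t+1}=H_t+(m+2)b(H_t)$ and $K=H_{m+1}$. For each $j$, let $h_j$ be the largest of the numbers $Y\cdot C_j$ and $-D\cdot C_j$, where $D$ runs over the members of $Y$. There is $t\in\{0,\dots,m\}$ such that the interval $(H_t,H_{t+1}]$ contains no $h_j$. The set $J^+=\{j\mid h_j\leq H_t\}$ contains $J$. Decompose $Y=Y_0+Y_1+\cdots$ by applying Lemma~\ref{lem:blocks} with $(J^+,H_t)$.

We select some of these summands: $Y_0$, one nonzero summand, and, for each $j\notin J^+$ with $Y\cdot C_j\leq H_{t+1}$, a summand having a member $D$ with $D\cdot C_j<-H_{t+1}$. The last kind exists because $h_j>H_{t+1}$. Let $S$ be the sum of the distinct selected summands. Then $1\leq|S|\leq H_{t+1}\leq K$.

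Let $S'$ be $K$-similar to $S$. If $j\in J^+$, then the members of $S$ have degree greater than $-K$ on $C_j$, so
$$
S'\cdot C_j=S\cdot C_j=Y_0\cdot C_j=Y\cdot C_j.
$$
If $j\notin J^+$ and $Y\cdot C_j>H_{t+1}$, then $S'\cdot C_j\leq|S'|<Y\cdot C_j$ by \eqref{eq:one}. For every other $j$, some member of $S'$ has degree at most $-H_{t+1}$ on $C_j$, and hence $S'\cdot C_j\leq|S'|-H_{t+1}\leq0\leq Y\cdot C_j$.
\end{proof}

\begin{prop}\label{prop:split}
For every $H\geq1$ there is a positive integer $c(H)$ with the following property. Let $A,B\in\Pic(X)$ be nef and $J$-trivial, with $B\cdot C_j\geq c(H)$ for all $j\notin J$. Then every effective $(J,H)$-bounded divisor $Z$ of class $A+B$ is a sum of effective divisors of classes $A$ and $B$.
\end{prop}

\begin{proof}
Set $K=K(H)$ and $c(H)=b(H)K(K+2)^m$. We maintain a decomposition $Z=U+V+Z'$ into effective $J$-trivial divisors such that $A-[U]$ is nef. We start with $U=V=0$. As long as $[U]\neq A$, we perform one of two moves.

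\smallskip
{\it Move 1.} Suppose that some $K$-type occurs among the members of $Z'$, but fewer than $K$ times. Since $Z'$ is $J$-trivial, Lemma~\ref{lem:blocks} writes it as a sum of effective $J$-trivial divisors with at most $b(H)$ members each. Choose one that has a member of this type, and transfer it from $Z'$ to $V$.

The divisor $Z'$ only decreases, so each $K$-type triggers this move at most $K$ times. Therefore $|V|\leq c(H)$ at all times, and $B-[V]$ is nef by \eqref{eq:one}.

\smallskip
{\it Move 2.} Suppose that every $K$-type occurring in $Z'$ occurs at least $K$ times. The class $[Z']=(A-[U])+(B-[V])$ is a sum of two nef classes. By Lemma~\ref{lem:support}, there is an effective divisor $Y$ of class $A-[U]\neq 0$ supported on $\Supp Z'$. Let $S\leq Y$ be given by Lemma~\ref{lem:key}. We need not have $S\leq Z'$. However, $|S|\leq K$, so there is $S'\leq Z'$ that is $K$-similar to $S$. Transfer $S'$ from $Z'$ to $U$. The class $A-[U]$ remains nef and $J$-trivial.

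\smallskip
Each move decreases $|Z'|$. So the process stops, and then $[U]=A$.
\end{proof}

We write $c_0=c(1)$. When $J=\varnothing$, the only conditions in Proposition~\ref{prop:split} are that $A$ is nef and that $B\cdot C_j\geq c_0$ for all $j$. The second condition holds if $B$ is a sum of nef classes of which at least $c_0$ are ample.

\section{Proof of Theorem \ref{mainthm}(i)}\label{sec:main}

By Proposition~\ref{prop:split} with $J=\varnothing$, we can split off the factors that are not ample, provided $\kappa\geq c_0$. So it is enough to consider ample factors.

A \emph{counterexample of length $k$} consists of a variety $X$, ample classes $L_1,\dots,L_k$, and an effective divisor $Z$ of class $L_1+\cdots+L_k$ that is not a sum of effective divisors of classes $L_1,\dots,L_k$. We must show that the length of a counterexample is bounded.

\begin{say}[Peeling]
Given a counterexample and an effective divisor $Y\leq Z$ of class $L_s$, we get a counterexample of length $k-1$ by deleting $L_s$ and replacing $Z$ with $Z-Y$. We call this \emph{peeling off} $L_s$. Proposition~\ref{prop:split} with $J=\varnothing$ gives two ways of doing so.
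\begin{enumerate}
\item[(a)] If $k>c_0$ and $D$ is a member of $Z$, then we can peel off $L_k$ using some $Y\geq D$. Indeed, $L_k-[D]$ is nef by \eqref{eq:one}, and we apply the proposition to $Z-D$.
\item[(b)] Let $E\subset\{1,\dots,k\}$ and $0\leq R\leq Z$ satisfy $\big(\sum_{s\in E}L_s-[R]\big)\cdot C_j\geq c_0$ for all $j$. Then we can peel off all the $L_s$ with $s\notin E$ while keeping $Z\geq R$. Here we apply the proposition repeatedly to $Z-R$. In particular, we can keep any $c_0$ or more of the factors and peel off the others.
\end{enumerate}
\end{say}

\begin{say}[Bad sequences]
A \emph{bad sequence} is a sequence of counterexamples, indexed by $\nu$, whose lengths tend to infinity. A \emph{refinement} of it is a bad sequence obtained by passing to a subsequence and peeling off some factors from each term. We omit $\nu$ from the notation, and we freely discard finitely many terms. Limits are taken as $\nu\to\infty$, and ``bounded'' and ``fixed'' mean independently of $\nu$. We will use three observations.
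\begin{enumerate}
\item[(c)] For each $\nu$, let $\mathcal D$ be a set of prime divisors on $X$. If the number of members of $Z$ lying in $\mathcal D$ does not tend to infinity, then in some refinement there are no such members. This follows by applying (a) boundedly many times along a subsequence.
\item[(d)] For each $\nu$, color the prime divisors in $\Supp Z$ using a fixed finite set of colors. Choose a refinement for which the set of colors that occur is minimal. By (c), in this refinement and in all further ones, the number of members of $Z$ of each of these colors tends to infinity. We then call the coloring \emph{stable}.
\item[(e)] For each $\nu$, let $f\colon E\to\Z_{\geq-1}$ be a function on a finite set, with $|E|\to\infty$. After passing to a subsequence, and to subsets whose sizes still tend to infinity, either $f$ is a fixed constant or $\min f\to\infty$. Indeed, if no fixed value is taken unboundedly often, keep the half of $E$ on which $f$ is largest.
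\end{enumerate}
\end{say}

Suppose now that a bad sequence exists. We reach a contradiction in four steps.

\medskip
{\it Step 1: choice of the sequence.}
Call an index $j$ \emph{tame} if all the numbers $L_s\cdot C_j$ and $D\cdot C_j$, for $D$ a member of $Z$, are bounded. Tame indices remain tame under refinement. Choose a bad sequence whose set $J$ of tame indices is as large as possible. Fix $H$ such that $Z$ is $(J,H)$-bounded and $L_s\cdot C_j\leq H$ for all $s$ and all $j\in J$.

By (e) and (b), we may assume that for each $j$ either $\min_sL_s\cdot C_j\to\infty$, or $L_s\cdot C_j$ equals a fixed integer $\lambda_j\geq1$ for all $s$. The second alternative holds for $j\in J$, and we set $\lambda=(\lambda_j)_{j\in J}$. Let $J'$ be the set of indices outside $J$ for which the second alternative holds. Every refinement has the following property.
\begin{enumerate}
\item[(A)] \emph{For each $j\in J'$ and each fixed $t$, there are $t$ members of $Z$ whose degrees on $C_j$ tend to $-\infty$.}
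\end{enumerate}
Otherwise, along a subsequence, fewer than $t$ members would have degree below some fixed number. Removing them by (c) would make $j$ tame, against the choice of $J$.

Color each prime divisor $D$ in $\Supp Z$ by the vector $D\cdot C_J$, and refine so that this coloring is stable. Let $W\subset\Z^J$ be the set of colors that occur. Call $w\in W$ \emph{vertical} if it appears with positive coefficient in a nonnegative linear relation among the elements of $W$, and \emph{horizontal} otherwise. It makes no difference whether the relation is real or integral. A prime divisor in $\Supp Z$ is vertical or horizontal according to its color.

A $J$-trivial effective $\R$-divisor supported on $\Supp Z$ has only vertical components. By Lemma~\ref{lem:blocks}, it follows that an effective divisor $Y\leq Z$ with $Y\cdot C_J$ bounded has boundedly many horizontal members.

\medskip
{\it Step 2: removing horizontal divisors.}

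\begin{lemma}\label{lem:select}
Let $K=K(H')$ for a fixed $H'\geq H$, and suppose that the coloring by $K$-types is stable. For each $\nu$, let $Y$ be an effective divisor of class $L_1$ supported on $\Supp Z$. Then some refinement has the following properties.
\begin{enumerate}
\item[{\rm (1)}] Each horizontal member of $Z$ has the $K$-type of a member of $Y$.
\item[{\rm (2)}] There are a fixed $H''\geq H$ and numbers $\omega\to\infty$ such that, for each horizontal member $D$ of $Z$ and each $j$, either $D\cdot C_j\geq-H''$ or $D\cdot C_j\leq-\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\leq Y$ be given by Lemma~\ref{lem:key}. We may assume that $|S|$ is fixed. By stability, there are divisors $S_1,\dots,S_t$, all $K$-similar to $S$, such that $S_1+\cdots+S_t\leq Z$, $t\leq k-c_0$ and $t\to\infty$. The classes $L_1-[S_i]$ are nef and $J$-trivial. So are all the classes $L_s-[S_i]$, because for each $j$ either $L_s\cdot C_j=L_1\cdot C_j$ or $L_s\cdot C_j\geq K$.

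Number the members of each $S_i$ as $D_{i,1},\dots,D_{i,|S|}$, and apply (e) in turn to the finitely many functions $i\mapsto-D_{i,l}\cdot C_j$. After discarding some of the $S_i$ and renumbering, we still have $t\to\infty$, and the alternative in (2) holds for all members of $R=S_1+\cdots+S_t$.

Now apply (b) to $R$ and $E=\{1,\dots,t+c_0\}$. In the resulting refinement, $(Z-R)\cdot C_J=c_0\lambda$. Hence $Z-R$ has boundedly many horizontal members. By (c), we can remove all horizontal prime divisors that are not in $\Supp R$. Then (1) and (2) hold.
\end{proof}

We first apply the lemma with $H'=H$, after making the coloring by $K(H)$-types stable. The divisor $Y$ is provided by Lemma~\ref{lem:support}. This gives property (2), which persists under refinement.

Now fix $K=K(H'')>H''$, and refine so that the coloring by $K$-types is stable. Let $T$ be the set of $K$-types that occur; we simply call them types. A type $\tau\in T$ determines the color $\tau_J=(\tau_j)_{j\in J}\in W$, and all elements of $W$ arise in this way. So each type is vertical or horizontal. We have two further properties.
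\begin{enumerate}
\item[(B)] \emph{If $\tau$ is horizontal and $\tau_j=-K$, then all members of $Z$ of type $\tau$ have degree at most $-\omega$ on $C_j$.}
\item[(C)] \emph{For large $\nu$, every effective divisor of class $L_1$ supported on $\Supp Z$ has members of all horizontal types.}
\end{enumerate}
Property (B) follows from (2). If (C) failed, then a fixed horizontal type would be missed by such a divisor for infinitely many $\nu$. Lemma~\ref{lem:select}(1) would give a refinement in which this type does not occur, contradicting stability.

\medskip
{\it Step 3: the horizontal multiplicities are determined.}
For an $\R$-divisor $Y$ supported on $\Supp Z$, let $u(Y)\in\R^T$ record the sum of the coefficients of its components of each type. Consider the fixed polyhedron
$$
\Gamma=\Big\{u\in\R^T_{\geq0}\ \Big|\ \sum_{\tau\in T}u_\tau\,\tau_J=\lambda\Big\}.
$$
It contains $u(Z)/k$, all of whose coordinates are positive. By the definition of vertical types, we can also fix $u^0\in\N^T$ with $\sum u^0_\tau\tau_J=0$, whose positive coordinates are exactly the vertical ones.

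\begin{lemma}\label{lem:unique}
Each horizontal coordinate is constant on $\Gamma$.
\end{lemma}

\begin{proof}
Suppose not, and take $u,u'\in\Gamma$ such that $u'-u$ has a negative horizontal coordinate. Move from $u$ in the direction $u'-u$ for as long as all horizontal coordinates stay nonnegative, and then add a large multiple of $u^0$. We get a point of $\Gamma$ at which some horizontal coordinate, say that of $\tau_0$, vanishes. Taking a convex combination with a point of $\Gamma$ with positive coordinates, we obtain a fixed $\bar u\in\Gamma$ with positive coordinates and $\bar u_{\tau_0}<1$.

For each $j\in J'$, use (A) to choose a member $F_j$ of $Z$ with $F_j\cdot C_j\to-\infty$. Set $\delta=\frac1m\min_\tau\bar u_\tau$. Choose an $\R$-divisor $Y$ supported on $\Supp Z$ such that
$$
Y\geq\delta\sum_{j\in J'}F_j\qquad\text{and}\qquad u(Y)=\bar u.
$$
Then $Y\cdot C_J=\lambda$. The sum of the coefficients of $Y$ is fixed. So, by \eqref{eq:one}, $Y\cdot C_j$ is bounded above for all $j$, and tends to $-\infty$ for $j\in J'$. It follows that $L_1-[Y]$ is nef and $J$-trivial for large $\nu$.

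Since $Z$ is ample, Lemma~\ref{lem:support} gives an effective $\R$-divisor $Y'$ of class $L_1-[Y]$ supported on $\Supp Z$. It is $J$-trivial, so it has no horizontal components. Thus $Y+Y'\in P_{L_1}$ and $u(Y+Y')_{\tau_0}<1$. By \eqref{eq:vertices}, $Y+Y'$ is a convex combination, with positive weights, of integral effective divisors of class $L_1$. They are all supported on $\Supp Z$, and one of them has no member of type $\tau_0$. This contradicts (C).
\end{proof}

\medskip
{\it Step 4: splitting the last factors.}
By Lemma~\ref{lem:support}, applied for a single $\nu$, there is an integral point $u^1\in\Gamma$. Adding a multiple of $u^0$, we may assume that its vertical coordinates are at least $m$. By Lemma~\ref{lem:unique}, its horizontal coordinates are those of $u(Z)/k$, so they are positive. Set $\ell=c_0+1$, and fix a positive integer $e$ such that $eu^0_\tau\geq\ell u^1_\tau$ for all vertical $\tau$.

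Let $J''$ be the set of $j\in J'$ such that no horizontal type has $\tau_j=-K$. For $j\in J''$, the members given by (A) are vertical when $\nu$ is large. Using (A) with $t=m\ell$, choose vertical members $F_{j,s}$, for $j\in J''$ and $1\leq s\leq\ell$, such that
$$
\sum_{j,s}F_{j,s}\leq Z\qquad\text{and}\qquad F_{j,s}\cdot C_j\to-\infty.
$$
By stability, there is a divisor $R$ with $\sum_{j,s}F_{j,s}\leq R\leq Z$ and $u(R)=u^1+eu^0$.

The number $|R|$ is fixed, and $R\cdot C_J=\lambda$. Moreover, $R\cdot C_j\to-\infty$ for all $j\in J'$. For $j\in J''$ this is due to the $F_{j,s}$. For $j\in J'\setminus J''$ it follows from (B), because $R$ has members of all horizontal types. Therefore $(L_1+\cdots+L_\ell-[R])\cdot C_j$ equals $c_0\lambda_j$ for $j\in J$, and tends to infinity for $j\notin J$. By (b), for large $\nu$ we obtain a counterexample of length $\ell$, with classes $L_1,\dots,L_\ell$ and with a divisor $Z^*$ such that $R\leq Z^*\leq Z$.

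The point $u(Z^*)/\ell$ lies in $\Gamma$. By Lemma~\ref{lem:unique}, $Z^*$ has exactly $\ell u^1_\tau$ members of each horizontal type $\tau$. Since $Z^*\geq R$, it has at least $\ell u^1_\tau$ members of each vertical type $\tau$. So there are divisors $S_1,\dots,S_\ell$ with
$$
S_1+\cdots+S_\ell\leq Z^*,\qquad u(S_s)=u^1,\qquad S_s\geq\sum_{j\in J''}F_{j,s}.
$$
Set $A_s=L_s-[S_s]$. This class is $J$-trivial. The argument just used for $R$ shows that $A_s\cdot C_j\to\infty$ for all $j\notin J$.

The effective divisor $Z^*-\sum S_s$ is $(J,H)$-bounded and has class $A_1+\cdots+A_\ell$. For large $\nu$ we can apply Proposition~\ref{prop:split} to it $\ell-1$ times, and write it as $Y_1+\cdots+Y_\ell$ with $Y_s$ effective of class $A_s$. Then
$$
Z^*=(S_1+Y_1)+\cdots+(S_\ell+Y_\ell),\qquad[S_s+Y_s]=L_s.
$$
This is impossible for a counterexample. Hence there is no bad sequence.
\hfill$\square$

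\section{Proof of Theorem \ref{mainthm}(ii) and of the Corollaries}\label{sec:eq}

\begin{proof}[Proof of Theorem~\ref{mainthm}{\rm (ii)}]
Let $\kappa_1$ be a constant for which part (i) holds. Set $K=K(1)$ and $\kappa=\max\{\kappa_1,K\}+1$. Part (i) also holds for $\kappa$, and it gives $k$-normality for $k\geq\kappa$. It remains to construct the Gr\"obner basis.

Identify the lattice points of $P$ with the effective divisors of class $L$. A \emph{letter} is an effective divisor $S$ with $1\leq|S|\leq K$. A \emph{word} for a lattice point $p$ is a sequence of letters $(S_1,\dots,S_t)$ with sum $p$, such that $L-[S_1+\cdots+S_i]$ is nef for every $i$. By Lemma~\ref{lem:key} with $J=\varnothing$, we can subtract a letter from any nonzero effective nef divisor and keep it effective and nef. Hence every lattice point has a word. More generally, a sequence of letters satisfying the nefness conditions, with sum at most $p$, extends to a word for $p$. No word is a proper initial segment of another, since a nonzero effective divisor has nonzero class.

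Choose a total order on the letters, and order the words lexicographically. Order the lattice points by comparing their least words. On monomials we use the degree reverse lexicographic order in which $x_p<x_q$ when $p<q$. In particular, of two monomials of the same degree whose smallest variables differ, the one with the smaller smallest variable is smaller.

Let $x_{p_1}\cdots x_{p_k}$ be a minimal generator of the initial ideal of $I_P$, with smallest variable $x_{p_1}$. Suppose that $k>\kappa$. There is a smaller monomial $x_{q_1}\cdots x_{q_k}$, with smallest variable $x_{q_1}$, such that $\sum q_s=\sum p_s$. By minimality the two monomials have no common variable, and so $x_{q_1}<x_{p_1}$. Thus the least words of $q_1$ and $p_1$ have the form
$$
(S_1,\dots,S_{i-1},S,\dots)\qquad\text{and}\qquad(S_1,\dots,S_{i-1},S',\dots),
$$
where the letter $S$ precedes the letter $S'$.

Set $U=S_1+\cdots+S_{i-1}$. The divisors $p_1-U$ and $\sum p_s-U-S$ are effective, and $|S|\leq K$. So there is a set $E\subset\{1,\dots,k\}$, with $1\in E$ and $|E|=\kappa$, such that $\sum_{s\in E}p_s-U-S$ is effective. Its class is the sum of the nef class $L-[U+S]$ and $\kappa-1\geq\kappa_1$ copies of $L$. By part (i),
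$$
\sum_{s\in E}p_s=r_1+\cdots+r_\kappa
$$
for lattice points $r_s$ of $P$ such that $r_1-U-S$ is effective. The point $r_1$ has a word beginning with $(S_1,\dots,S_{i-1},S)$, so $x_{r_1}<x_{p_1}$. Therefore $\prod_{s\in E}x_{p_s}$ lies in the initial ideal of $I_P$. This contradicts the minimality of $x_{p_1}\cdots x_{p_k}$.

So the initial ideal is generated in degrees at most $\kappa$, and the reduced Gr\"obner basis of $I_P$ is as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
We have $H^i(X,tL)=0$ for $0<i<n$ and all $t\in\Z$. Moreover, $H^n(X,tL)\neq0$ exactly when $-t\geq\codeg(P)$; see \cite[Section 9.2]{CLS}. Hence, for $r\geq0$, the ideal sheaf of $X$ is $(r+1)$-regular if and only if $r\geq d$ and $P$ is $r$-normal. Together with Theorem~\ref{mainthm}, this gives the two inequalities.

The lattice points of a smooth polytope affinely span the lattice. By the main theorem of \cite{HKN}, the coefficients $h^*_0,\dots,h^*_d$ of its $h^*$-polynomial are then all positive. Since $\deg(X)=\sum h_i^*$ and $\codim(X)=h_1^*$, we get $\deg(X)-\codim(X)\geq d$. The last assertion follows.
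\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gor}]
Set $k=\codeg(P)$. The variety $X$ is Fano, and $-K_X\cdot C\geq k$ for every curve $C\subset X$. By Casagrande's proof of the generalized Mukai conjecture for toric varieties \cite{casagrande}, we have $\rho(X)(k-1)\leq n$. If $n\geq2/\varepsilon$, then $k-1\geq\varepsilon n/2$, and so $\rho(X)\leq2/\varepsilon$.

Take $\kappa=\kappa(\lceil2/\varepsilon\rceil)$ and $n_0\geq\max\{2,\kappa\}/\varepsilon$. The assertion about $I_P$ follows from Theorem~\ref{mainthm}(ii). The toric boundary $D_1+\cdots+D_N$ has class $kL$, and $k\geq\kappa$. By Theorem~\ref{mainthm}(i), it is a sum of $k$ effective divisors of class $L$, which are necessarily reduced.
\end{proof}

\end{document}
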